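\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Remark}
\newtheorem*{note}{Remarks}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}

\title{Strong Solutions of the Free Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the parameters for which the free Jacobi SDE is well posed. Demni derived this equation for $\lambda\le 1$ and $1/\theta\ge\lambda+1$, under an invertibility assumption at time zero. We first show that the free Jacobi process satisfies it for all parameters and all initial data, and that solutions are unique in law. We then prove strong existence and pathwise uniqueness from every initial value in Demni's range, boundary included. Finally, we prove that this range is sharp: for any other parameters, there is an initial projection from which the equation has a solution but no strong solution.
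\end{abstract}
\maketitle

\section{Introduction}
The free Jacobi process $J$ was introduced by Demni (cf \cite{Dem}). Using the stochastic calculus of Biane and Speicher (cf \cite{BS}), he showed that
\begin{equation}\label{orig}
dJ_t=\sqrt{\lambda\theta}\,\sqrt{P-J_t}\,dW_t\sqrt{J_t}+\sqrt{\lambda\theta}\,\sqrt{J_t}\,dW_t^{\star}\sqrt{P-J_t}+(\theta P-J_t)\,dt
\end{equation}
for a complex free Brownian motion $W$, provided that
\begin{equation}\label{range}
\lambda\le 1,\qquad 1/\theta\ge\lambda+1,
\end{equation}
and that either $J$ is stationary or $J_0$ and $P-J_0$ are invertible. The process started at $P$ was studied in \cite{DHH}. Collins and Kemp deduced from a result of Voiculescu that liberated projections are in general position (cf \cite[Proposition 1.2]{CK}). Under (\ref{range}), this gives the injectivity needed in Demni's derivation at all positive times.

These results build $W$ from the process. They do not say whether (\ref{orig}) can be solved when $W$ is given, nor whether $W$ determines the solution. The general existence and uniqueness theorems for free SDEs (cf \cite{CD}, \cite{Kar}, \cite{WY}) require locally Lipschitz coefficients, so they do not apply when the spectrum touches $0$ or $1$. This occurs for $J_0=P$, and at all times for the stationary process with $\lambda=1$. The closest results with a square root concern the free CIR equation, for which existence (cf \cite{GPS}), uniqueness and $L^2$ stability (cf \cite{Niu}) are known for invertible solutions. There, taking the square root of the solution makes the noise additive, which is not so for (\ref{orig}). For matrices, Graczyk and Ma\l ecki proved pathwise uniqueness for the spectral equations and pointed out the corresponding problem for the Wishart equation itself (cf \cite{GM}).

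Our main result is that \emph{(\ref{orig}) has a pathwise unique, strong solution from every initial value of the free Jacobi process if and only if (\ref{range}) holds}. To our knowledge, both implications are new. Section 2 contains the definitions. In section 3, we extend (\ref{orig}) to all parameters and initial data (Theorem \ref{weak}) and prove uniqueness in law and a free version of the Yamada--Watanabe principle (cf \cite{YW}). These are adaptations of classical arguments. We also obtain there our main tool, a closed equation for the joint spectral measure of two solutions driven by the same noise. Section 4 assumes (\ref{range}) and controls the Hellinger distance between two such solutions (Theorem \ref{strong}). Section 5 treats all the other parameters, where an instability at small times rules out strong solutions (Theorem \ref{nostrong}). The last section lists some questions that remain open.

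\section{The free Jacobi process and its equation}
All algebras are von Neumann algebras with a faithful normal tracial state. A complex free Brownian motion on a filtered space $(\A,(\A_t),\Phi)$ is a process $W=(X^1+iX^2)/\sqrt2$, where $(X^1,X^2)$ is an adapted two-dimensional free Brownian motion whose increments after time $t$ are free from $\A_t$. Throughout, $0<\theta<1$ and $0<\lambda\theta<1$.

\begin{defi}\label{def1}
Let $X$ be a free Brownian motion on $(\M,(\M_t),\tau)$, and let $Y$ be the unitary solution of $dY_t=i\,dX_tY_t-\frac12Y_tdt$, $Y_0=1$ (cf \cite{Bia}). Let $P,Q\in\M_0$ be projections with $\tau(P)=\lambda\theta$ and $\tau(Q)=\theta$. The free Jacobi process is $J_t=PY_tQY_t^{\star}P$, viewed in $\A=P\M P$ with $\A_t=P\M_tP$ and $\Phi=\tau/(\lambda\theta)$.
\end{defi}

Nothing is assumed on the relative position of $P$ and $Q$, so all the initial data of \cite{Dem} are covered. Set
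\[
p=\frac1\lambda,\qquad q=\frac{1-\theta}{\lambda\theta}.
\]
These numbers are subject only to $p,q>0$ and $p+q>1$, and (\ref{range}) means $p,q\ge1$. Write $1$ for the unit of $\A$. Replacing $(J_t,W_t)$ by $(J_{t/\lambda\theta},\sqrt{\lambda\theta}\,W_{t/\lambda\theta})$ turns (\ref{orig}) into
\begin{equation}\label{sde}
dJ_t=\sqrt{1-J_t}\,dW_t\sqrt{J_t}+\sqrt{J_t}\,dW_t^{\star}\sqrt{1-J_t}+\big(p-(p+q)J_t\big)dt .
\end{equation}
This equation is invariant under
\begin{equation}\label{sym}
(J,W,p,q)\longmapsto(1-J,-W^{\star},q,p).
\end{equation}

\begin{defi}
A solution is an adapted, norm continuous process $(J_t)_{t\ge0}$ with $0\le J_t\le1$ which satisfies (\ref{sde}) on some filtered space carrying a complex free Brownian motion $W$. We denote the law of $J_t$ by $\mu_t$. The solution is \emph{strong} if, for all $t$, $J_t$ belongs to the algebra $\B_t$ generated by $J_0$ and $(W_s)_{s\le t}$. \emph{Pathwise uniqueness} holds for $\mu_0$ if two solutions on the same filtered space, with the same $W$ and the same initial value of law $\mu_0$, always coincide.
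\end{defi}

We call a probability measure $\mu_0$ on $[0,1]$ \emph{admissible} if
\begin{equation}\label{adm}
\mu_0(\{0\})\ge1-p,\qquad\mu_0(\{1\})\ge1-q .
\end{equation}
This is the analogue of the rank condition for Wishart processes (cf \cite{GMM}). It is no restriction when $p,q\ge1$.

\begin{lem}\label{init}
The initial laws of free Jacobi processes are exactly the admissible measures.
\end{lem}
{\it Proof}: The kernel projections of $PQP$ and $P-PQP$ in $P\M P$ are $P\wedge(1-Q)$ and $P\wedge Q$. So (\ref{adm}) follows from the inequality $\tau(E\wedge F)\ge\tau(E)+\tau(F)-1$ for projections.

Conversely, let $\mu_0$ be admissible. On $M_2(L^\infty(]0,1[,\mu_0))$, with the trace $\int\mathrm{Tr}\,d\mu_0$, take
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}x&\sqrt{x(1-x)}\\\sqrt{x(1-x)}&1-x\end{pmatrix}.
\]
Add one-dimensional summands on which $(P,Q)$ equals $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$, with respective weights $\mu_0(\{0\})$, $\mu_0(\{1\})$, $p-1+\mu_0(\{0\})$, $q-1+\mu_0(\{1\})$, omitting those of weight zero. Then $P$, $Q$ and $1$ have traces $1$, $p$ and $p+q$. Divide the trace by $p+q$ and take a free product with the algebra of a free Brownian motion. $\hfill\square$

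\section{Weak solutions and free stochastic calculus}
We use free stochastic calculus as developed in \cite{BS}; see \cite{Nik} for the complex case and \cite[\S1.2]{Dab} for general filtrations. For adapted $a$, the It\^o rules are
\[
dW a\,dW^{\star}=dW^{\star}a\,dW=\Phi(a)dt,\qquad dW a\,dW=0 .
\]
Integrals against a free Brownian motion $X$ are defined in $L^2$ by the It\^o isometry. For norm continuous adapted integrands, they satisfy
\begin{equation}\label{bdg}
\Big\|\int_s^ta_u\,dX_u\,b_u\Big\|^2\le8\int_s^t\|a_u\|^2\|b_u\|^2du .
\end{equation}
We also need the free L\'evy theorem (cf \cite{BCG}, \cite[Theorem 1]{Dab}). Let $Z^1,\dots,Z^m$ be self-adjoint martingales starting at $0$ such that $\Phi(|Z^k_t-Z^k_s|^4)\le K(t-s)^2$ and
\[
\Phi\big(a(Z^k_t-Z^k_s)b(Z^l_t-Z^l_s)\big)={\bf 1}_{\{k=l\}}(t-s)\Phi(a)\Phi(b),\qquad a,b\in\A_s .
\]
Then $Z$ is an $m$-dimensional $(\A_t)$-free Brownian motion.

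\subsection{Existence and uniqueness in law}
Take the setting of Definition \ref{def1} and put $Q_t=Y_tQY_t^{\star}$. Following \cite{Dem}, we use polar decompositions in $\M$:
\[
Q_tP=R_t\sqrt{J_t},\qquad(1-Q_t)P=V_t\sqrt{P-J_t}.
\]
Here $E_t=R_t^{\star}R_t$ and $F_t=V_t^{\star}V_t$ are the supports of $J_t$ and $P-J_t$. The ranges of $R_t$ and $V_t$ are orthogonal, so $V_t^{\star}R_t=0$. As in the classical representation of degenerate martingales, we supply the missing noise from outside. After taking a free product, we may assume that $\M$ carries a complex free Brownian motion $C$ which forms with $X$ a three-dimensional free Brownian motion. Define
\begin{equation}\label{W}
W_t=\frac1{\sqrt{\lambda\theta}}\int_0^t\big(iV_s^{\star}\,dX_s\,R_s+P\,dC_s\,P-F_s\,dC_s\,E_s\big).
\end{equation}

\begin{teo}\label{weak}
For all $\lambda,\theta$ and all $P,Q$, the process $W$ is a complex free Brownian motion on $(\A,(\A_t),\Phi)$, and the free Jacobi process satisfies (\ref{orig}) for all $t\ge0$. In particular, (\ref{sde}) has a solution for every admissible initial law.
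\end{teo}
{\it Proof}: The process $R_t$ is the pointwise $L^2$ limit of the norm continuous contractions $Q_tP(J_t+1/n)^{-1/2}$, and $V_t,E_t,F_t$ have similar approximations. Hence $W$ is a well defined martingale, and (\ref{bdg}) gives in the limit $\|W_t-W_s\|\le K\sqrt{t-s}$.

Let $\Delta=W_t-W_s$ and $a,b\in\A_s$. By the It\^o isometry,
\begin{align*}
\Phi(a\Delta b\Delta^{\star})&=\frac1{(\lambda\theta)^2}\int_s^t\Big(\tau(F_ua)\tau(E_ub)+\big[\tau(a)\tau(b)-\tau(F_ua)\tau(E_ub)\big]\Big)du\\
&=(t-s)\Phi(a)\Phi(b),\\
\Phi(a\Delta b\Delta)&=-\frac1{(\lambda\theta)^2}\int_s^t\tau(R_uaV_u^{\star})\,\tau(R_ubV_u^{\star})\,du=0 .
\end{align*}
So the L\'evy theorem applies to $(\sqrt2\,\Re W,\sqrt2\,\Im W)$. Next, It\^o's formula gives
\[
dQ_t=i(1-Q_t)\,dX_t\,Q_t-iQ_t\,dX_t\,(1-Q_t)+(\theta-Q_t)dt .
\]
Compress by $P$ and insert the polar decompositions. This yields (\ref{orig}), because
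\[
\sqrt{P-J_t}\,(P\,dC_t\,P-F_t\,dC_t\,E_t)\sqrt{J_t}=0 .
\]
The last assertion follows from Lemma \ref{init}. $\hfill\square$

\begin{pro}\label{law}
The joint law of a solution $(J_t)_{t\ge0}$ is determined by $p$, $q$ and $\mu_0$.
\end{pro}
{\it Proof}: Suppose that the joint law at times $0=t_0<\dots<t_k$ is determined. Let $w$ be a word in $J_{t_0},\dots,J_{t_k}$ and $J_t$, $t\ge t_k$, in which $J_t$ occurs $n$ times. For adapted $b$,
\[
dJ_t\,b\,dJ_t=\big[\Phi(J_tb)(1-J_t)+\Phi((1-J_t)b)J_t\big]dt .
\]
Therefore $\frac d{dt}\Phi(w)+n(p+q)\Phi(w)$ is a fixed polynomial in the traces of shorter words. The value at $t=t_k$ is known. We conclude by induction on the length of $w$, then on $k$. $\hfill\square$

\subsection{Two solutions with the same noise}
Let $J,J'$ be solutions on the same filtered space. Left multiplication by $J_t$ and right multiplication by $J'_t$ commute on $L^2(\A)$. Their joint spectral measure at the vector $1$ is a probability measure $\nu_t$ on $[0,1]^2$, with marginals $\mu_t$ and $\mu'_t$, such that
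\[
\Phi\big(f(J_t)g(J'_t)\big)=\int f(x)g(x')\,\nu_t(dx,dx')=:\int f\otimes g\,d\nu_t .
\]
Write $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x,y]=\partial_xf[x,y]$. Put
\[
L_tf(x)=\big(p-(p+q)x\big)f'(x)+\int f[x,x,y]\,(x+y-2xy)\,\mu_t(dy),
\]
and define $L'_t$ in the same way from $\mu'_t$.

\begin{pro}\label{two}
Let $f,g\in C^2([0,1])$. On any time interval where $J$ and $J'$ are driven by the same increments $dW$,
\begin{multline}\label{twopt}
\frac d{dt}\int f\otimes g\,d\nu_t=\int(L_tf\otimes g+f\otimes L'_tg)\,d\nu_t\\
+2\iint f[x,y]\,g[x',y']\sqrt{x(1-y)}\sqrt{x'(1-y')}\,\nu_t(dx,dx')\,\nu_t(dy,dy').
\end{multline}
In particular, $\frac d{dt}\int f\,d\mu_t=\int L_tf\,d\mu_t$.
\end{pro}
{\it Proof}: Let $f,g$ be polynomials and $\sigma(x,y)=\sqrt{(1-x)y}$. It\^o's formula reads
\[
df(J_t)=\big(f[x,y]\sigma(x,y)\big)\sharp dW_t+\big(f[x,y]\sigma(y,x)\big)\sharp dW_t^{\star}+(L_tf)(J_t)\,dt,
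\]
where $x$ acts as $J_t$ on the left and $y$ as $J_t$ on the right. Apply the product rule to $f(J_t)g(J'_t)$ and take the trace, using
\[
\Phi(a\,dW\,b\;b'\,dW^{\star}a')=\Phi(aa')\Phi(bb')\,dt .
\]
The bracket contributes the integral against $\nu_t\otimes\nu_t$ of
\[
f[x,y]g[x',y']\big(\sigma(x,y)\sigma(x',y')+\sigma(y,x)\sigma(y',x')\big).
\]
The two terms have the same integral, which proves (\ref{twopt}) for polynomials. Convergence in $C^2$ implies uniform convergence of the divided differences, so the integrated identity extends to $C^2$. Its integrand is continuous in $t$. $\hfill\square$

\subsection{A free Yamada--Watanabe principle}
The conditionally independent copies of \cite{YW} will be replaced by an amalgamated free product. We include the proof of the following standard facts.

\begin{lem}\label{amal}
Let $D\subset N$ and $F$ be algebras, and let $B=D\vee F$ in $N*F$.
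\begin{enumerate}
\item $N$ and $B$ are free over $D$. In particular, the conditional expectations onto $B$ and onto $D$ agree on $N$.
\item If $N=N_1*_DN_2$, then $N_1\vee F$ and $N_2\vee F$ are free over $B$.
\end{enumerate}
\end{lem}
{\it Proof}: It suffices to work with the algebraically generated $\star$-algebras. Let $\circ$ denote the orthogonal complement of $D$.

The space $B^\circ$ is spanned by the words $d_0f_1d_1\cdots f_kd_k$, $k\ge1$, in which the $f_j\in F$ and the inner $d_j\in D$ are centered. The space $N^\circ$ is a $D$-bimodule of centered elements. By freeness of $N$ and $F$, an alternating product of elements of $N^\circ$ and $B^\circ$ is thus orthogonal to $D$. This is (1).

Call a word $b_0n_1b_1\cdots n_kb_k$ reduced if $k\ge1$, $n_j\in N^\circ$, $b_j\in B$, and the inner $b_j$ lie in $B^\circ$. By (1), reduced words are orthogonal to $B$. The algebra $N_i\vee F$ is spanned by $B$ and the reduced words with all $n_j\in N_i^\circ$. Take a product of such words with alternating $i$, and split the element of $B$ at each junction along $D\oplus B^\circ$. Letters separated only by elements of $D$ alternate between $N_1^\circ$ and $N_2^\circ$, so they merge into one element of $N^\circ$. The product is therefore a sum of reduced words, which gives (2). $\hfill\square$

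\begin{pro}\label{yw}
Suppose that a solution with initial law $\mu_0$ exists and that pathwise uniqueness holds for $\mu_0$. Then, on any filtered space, for any $W$ and any $J_0\in\A_0$ of law $\mu_0$, there is a strong solution.
\end{pro}
{\it Proof}: Let $(J,W)$ be the given solution on $\A$ and let $\B=\bigvee_t\B_t$. Let $\mathscr F_t$ be generated by the increments of $W$ after time $t$, so that $\B=\B_t\vee\mathscr F_t$. Take two copies $\A^1,\A^2$ of $\A$, and give $\A^1*_{\B}\A^2$ the filtration $\A^1_t\vee\A^2_t$.

The algebras $\A^i_t\vee\mathscr F_t$, $i=1,2$, are free over $\B$. By Lemma \ref{amal}, so are their copies in $(\A^1_t*_{\B_t}\A^2_t)*\mathscr F_t$. Freeness over $\B$ determines the joint law, so $\mathscr F_t$ is free from $\A^1_t\vee\A^2_t$. Thus $W$ remains a complex free Brownian motion in the new filtration, and it drives both copies $J^1,J^2$ of $J$. By pathwise uniqueness,
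\[
0=\|J^1_t-J^2_t\|_2^2=2\|J_t-\Phi(J_t|\B)\|_2^2 .
\]
Moreover $\Phi(J_t|\B)=\Phi(J_t|\B_t)$ by Lemma \ref{amal}. Hence $J$ is strong.

Any other pair $(J_0,W)$ as in the statement has the same joint law as the given one. The resulting trace preserving isomorphism carries $J$ to a strong solution, since the integrals in (\ref{sde}) are norm limits of Riemann sums. $\hfill\square$

\section{The free Jacobi equation: the case $p,q\ge1$}
In this section $p,q\ge1$. We apply Proposition \ref{two} to $f_\varepsilon(x)=\sqrt{x+\varepsilon}$, $0<\varepsilon\le1$. With $a=f_\varepsilon(x)$ and $b=f_\varepsilon(y)$,
\[
f_\varepsilon[x,y]=\frac1{a+b},\qquad f_\varepsilon[x,x,y]=-\frac1{2a(a+b)^2},
\]
and $x+y-2xy=(a+b)^2-2(ab+\varepsilon+xy)$. Hence
\begin{equation}\label{Lf}
L_tf_\varepsilon(x)=\frac{p-1}{2a}-\frac{(p+q)x}{2a}+\int\frac{ab+\varepsilon+xy}{a(a+b)^2}\,\mu_t(dy).
\end{equation}

\begin{lem}\label{atoms}
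For any solution, $\mu_t(\{0,1\})=0$ for almost every $t$.
\end{lem}
{\it Proof}: The integrand in (\ref{Lf}) is nonnegative and equals $1/(2\sqrt\varepsilon)$ at $x=y=0$. Since $x\le a\le\sqrt2$, integration in $x$ and $t$ gives
\[
\frac1{2\sqrt\varepsilon}\int_0^T\mu_t(\{0\})^2dt\le\sqrt2+\frac{(p+q)T}2 .
\]
Let $\varepsilon\to0$. The point $1$ is handled by (\ref{sym}). $\hfill\square$

For $0\le J,J'\le1$, the squared Hellinger distance is
\[
H(J,J')=\tfrac12\big\|\sqrt J-\sqrt{J'}\big\|_2^2+\tfrac12\big\|\sqrt{1-J}-\sqrt{1-J'}\big\|_2^2 .
\]
For two solutions we have $H_t:=H(J_t,J'_t)=\int h\,d\nu_t$, where
\[
h(x,x')=1-\sqrt{xx'}-\sqrt{(1-x)(1-x')}\ge0 .
\]

\begin{teo}\label{strong}
Assume (\ref{range}). On any filtered space, for any complex free Brownian motion $W$ and any $J_0\in\A_0$ with $0\le J_0\le1$, equation (\ref{sde}) has exactly one solution. This solution is strong and, up to the time change, has the law of a free Jacobi process. Any two solutions driven by $W$ satisfy
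\begin{equation}\label{hell}
H(J_t,J'_t)\le e^{(5/2-p-q)t}\,H(J_0,J'_0),\qquad t\ge0 .
\end{equation}
\end{teo}
{\it Proof}: Inequality (\ref{hell}) implies pathwise uniqueness. The other assertions then follow from Theorem \ref{weak} and Propositions \ref{law} and \ref{yw}. So we only have to prove (\ref{hell}).

Put also $a'=f_\varepsilon(x')$, $b'=f_\varepsilon(y')$, $u=a+b$ and $u'=a'+b'$. By (\ref{twopt}) and (\ref{Lf}),
\begin{align*}
\frac d{dt}\int aa'\,d\nu_t={}&\frac{p-1}2\int\Big(\frac{a'}a+\frac a{a'}\Big)d\nu_t-\frac{p+q}2\int\Big(\frac{xa'}a+\frac{x'a}{a'}\Big)d\nu_t\\
&+\iint K_\varepsilon\,d\nu_t\,d\nu_t,
\end{align*}
where
\[
K_\varepsilon=\frac{a'(ab+\varepsilon+xy)}{a\,u^2}+\frac{a(a'b'+\varepsilon+x'y')}{a'\,u'^2}+\frac{2\sqrt{xx'(1-y)(1-y')}}{uu'}\ge0 .
\]
The first term of the derivative is at least $p-1$. Integrate in time and let $\varepsilon\to0$, using dominated convergence for the second term and Fatou's lemma for the third. By Lemma \ref{atoms}, we may restrict all four variables to $]0,1[$. For $s\le t$, we get
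\begin{equation}\label{fatou}
\Big[\int\sqrt{xx'}\,d\nu_r\Big]_{r=s}^{r=t}\ge\int_s^t\Big(p-1-(p+q)\int\sqrt{xx'}\,d\nu_r+\iint K\,d\nu_r\,d\nu_r\Big)dr,
\end{equation}
where $K$ is the symmetrization of $K_0$ under $(x,x')\leftrightarrow(y,y')$.

From now on $\varepsilon=0$, so $a=\sqrt x$, and so on. Set $M=a'b+ab'$. Since $\sqrt{(1-x)(1-x')}=1-aa'-h(x,x')$, we have
\[
K=\frac M2\Big(\frac{1+ab}{u^2}+\frac{1+a'b'}{u'^2}\Big)+\frac{aa'+bb'-2aa'bb'}{uu'}-\frac{bb'\,h(x,x')+aa'\,h(y,y')}{uu'} .
\]
The inequality of arithmetic and geometric means gives
\[
\frac M2\Big(\frac1{u^2}+\frac1{u'^2}\Big)\ge\frac M{uu'},\qquad
\frac M2\Big(\frac{ab}{u^2}+\frac{a'b'}{u'^2}\Big)\ge\frac{M\sqrt{aa'bb'}}{uu'}\ge\frac{2aa'bb'}{uu'} .
\]
As $M+aa'+bb'=uu'$, all the singular terms disappear from the lower bound:
\[
K\ge1-\frac{bb'\,h(x,x')+aa'\,h(y,y')}{uu'} .
\]
Insert this in (\ref{fatou}) and add the inequality obtained from it by (\ref{sym}). Denoting by a bar the quantities formed from $1-x,1-x',1-y,1-y'$, we find
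\[
H_t-H_s\le\int_s^t\Big(-(p+q)H_r+2\iint h(x,x')\Big[\frac{bb'}{uu'}+\frac{\bar b\,\bar b'}{\bar u\,\bar u'}\Big]d\nu_r\,d\nu_r\Big)dr .
\]
Both $b/u$ and $\bar b/\bar u$ lie in $[0,1]$. The first is at most $1/2$ if $y\le x$, and the second is at most $1/2$ otherwise. So $(b/u)^2+(\bar b/\bar u)^2\le5/4$, and likewise with primes. By the Cauchy--Schwarz inequality, the square bracket is at most $5/4$. Thus
\[
H_t-H_s\le(5/2-p-q)\int_s^tH_r\,dr\qquad\text{for all }s\le t .
\]
Since $H_t$ is continuous, $e^{-(5/2-p-q)t}H_t$ is nonincreasing. $\hfill\square$

\begin{note}
1/ In the time scale of (\ref{orig}), the factor in (\ref{hell}) is $e^{(5\lambda\theta/2-1)t}$. If $\lambda\theta<2/5$, all solutions driven by the same noise approach each other exponentially fast.\\
2/ By Lemma \ref{atoms}, $E_t=F_t=P$ for almost every $t$. So the auxiliary motion $C$ disappears from (\ref{W}) under (\ref{range}).
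\end{note}

\section{The free Jacobi equation: the remaining parameters}
By (\ref{sym}), it remains to consider $p<1$. We start from a projection, resample the noise on a short initial interval, and show that the effect survives when the interval shrinks. Disproving strong solvability by an instability under vanishing perturbations is a classical idea (cf \cite{Bar}). Here the bottom of the spectrum, once rescaled, follows a free Poisson law, and the instability comes from the couplings of this law with itself.

\subsection{An unstable functional of free Poisson couplings}
Let $0<c<1$, $\gamma=\sqrt c$ and $I=[(1-\gamma)^2,(1+\gamma)^2]$. The free Poisson law is
\[
\pi(d\xi)=(1-c)\,\delta_0(d\xi)+\frac{c}{\xi}\,\varsigma(d\xi),
\]
where $\varsigma$ is the semicircle law on $I$. Its moments are given by $M_0=1$ and
\begin{equation}\label{MP}
M_n=cM_{n-1}+\sum_{k=1}^{n-1}M_kM_{n-1-k}.
\end{equation}
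Let $\mathscr C$ be the set of symmetric probability measures on $\mathbb R_+^2$ with both marginals equal to $\pi$. For polynomials $F,G$ and a finite measure $\rho$ on $\mathbb R_+^2$ having all its moments, put
\[
\mathscr LF(\xi)=(c-\xi)F'(\xi)+\int F[\xi,\xi,\eta]\,(\xi+\eta)\,\pi(d\eta),
\]
\begin{align*}
\mathscr Q_{F,G}(\rho)={}&\int(\mathscr LF\otimes G+F\otimes\mathscr LG)\,d\rho\\
&+2\iint F[\xi,\eta]\,G[\xi',\eta']\sqrt{\xi\xi'}\,\rho(d\xi,d\xi')\,\rho(d\eta,d\eta').
\end{align*}

Write $\xi=1+\gamma z+\gamma^2$, so that $I$ corresponds to $|z|\le2$. Define the Tchebycheff polynomials by $\sum_kU_k(z)u^k=\omega:=(1-zu+u^2)^{-1}$, with $U_{-1}=0$, and set
\[
\varphi_n(\xi)=U_n(z)+\gamma^{-1}U_{n-1}(z),\qquad e_k(\xi)=\gamma^{-1}\sqrt\xi\,U_k(z).
\]
The $\varphi_n$ are the free Charlier polynomials, orthonormal in $L^2(\pi)$ (cf \cite{Ans}). The $e_k$ are also orthonormal in $L^2(\pi)$, since $\xi\,\pi(d\xi)=c\,\varsigma(d\xi)$.

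The generating function $g_u=\sum_n\varphi_nu^n=(1+u/\gamma)\omega$ satisfies
\[
g_u[\xi,\eta]=\frac u\gamma\,\omega(\xi)g_u(\eta),\qquad g_u[\xi,\xi,\eta]=\frac{u^2}{\gamma^2}\,\omega(\xi)^2g_u(\eta).
\]
Since $\int g_u\,d\pi=1$ and $\int\eta g_u(\eta)\,\pi(d\eta)=c+\gamma u$, it follows that
\[
\mathscr Lg_u=\frac u\gamma\,\omega^2\,(c-\xi+2\gamma u+u^2)=-u\,\partial_ug_u .
\]
Comparing coefficients,
\begin{equation}\label{charlier}
\mathscr L\varphi_n=-n\varphi_n,\qquad\sqrt\xi\,\varphi_n[\xi,\eta]=\sum_{k=0}^{n-1}e_k(\xi)\varphi_{n-1-k}(\eta).
\end{equation}

We now introduce the following functionals of $\rho$:
\[
\alpha_{nm}={\bf 1}_{\{n=m\}}-\int\varphi_n\otimes\varphi_m\,d\rho,\qquad
\beta_{kl}={\bf 1}_{\{k=l\}}-\int e_k\otimes e_l\,d\rho,
\]
\begin{equation}\label{Lambda}
\Lambda=\alpha_{11}-2\gamma\,\alpha_{12}+\frac{15}8\gamma^2\alpha_{13}+\frac98\gamma^2(\alpha_{22}-\alpha_{11}).
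\end{equation}
Let $\dot\alpha_{nm}=-\mathscr Q_{\varphi_n,\varphi_m}$, and let $\dot\Lambda$ be given by (\ref{Lambda}) with $\dot\alpha$ in place of $\alpha$. Note that $\Lambda(\pi\otimes\pi)=1$, while $\Lambda$ vanishes at the diagonal coupling.

\begin{lem}\label{lyap}
There is an absolute constant $c_0\in\,]0,1[$ with the following property. For every $c<c_0$, there is $v\in\,]0,1[$ such that $\dot\Lambda(\rho)>0$ for all $\rho\in\mathscr C$ with $\Lambda(\rho)=v$.
\end{lem}
{\it Proof}: Let $\rho\in\mathscr C$. Then $\alpha_{0m}=\alpha_{m0}=0$, and (\ref{charlier}) gives
\begin{align*}
\dot\alpha_{1m}&=2\beta_{0,m-1}-(m+1)\alpha_{1m}\qquad(m\ge1),\\
\dot\alpha_{22}&=2\beta_{11}+2\beta_{00}+2\alpha_{11}-4\alpha_{22}-2\beta_{00}\alpha_{11}.
\end{align*}
Hence $\dot\Lambda=\Lambda_1-\frac94\gamma^2\beta_{00}\alpha_{11}$, where
\begin{align*}
\Lambda_1={}&(2\beta_{00}-2\alpha_{11})-2\gamma(2\beta_{01}-3\alpha_{12})\\
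&+\frac{15}8\gamma^2(2\beta_{02}-4\alpha_{13})+\frac98\gamma^2(2\beta_{11}-4\alpha_{22}+4\alpha_{11}).
\end{align*}
Write $\Delta F=F(\xi)-F(\xi')$. By symmetry of $\rho$ and orthonormality,
\[
2c\,\alpha_{nm}=\int\Delta(\gamma\varphi_n)\,\Delta(\gamma\varphi_m)\,d\rho,\qquad
2c\,\beta_{kl}=\int\Delta(\gamma e_k)\,\Delta(\gamma e_l)\,d\rho .
\]
These integrands are symmetric and vanish on the diagonal. To evaluate them elsewhere on $(\{0\}\cup I)^2$, we use $\varphi_n(0)=(-\gamma)^n$, $e_k(0)=0$ and
\[
\gamma\varphi_1=1+\gamma z=\xi-\gamma^2,\qquad\gamma\varphi_2=z+\gamma(z^2-1)=\xi(z-\gamma)+\gamma^3,
\]
as well as $\gamma\varphi_3=z^2-1+\gamma U_3(z)$. The integrands are as follows, with errors uniform in $z,z'\in[-2,2]$ as $\gamma\to0$:
\[
\begin{array}{c|c|c}
&\xi\in I,\ \xi'=0&\xi,\xi'\in I,\ \text{after division by }(z-z')^2\\\hline
\alpha_{11}&\xi^2&\gamma^2\\
\alpha_{12}&\xi^2(z-\gamma)&\gamma+O(\gamma^2)\\
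\alpha_{13}&z^2-1+O(\gamma)&O(\gamma)\\
\alpha_{22}&z^2+O(\gamma)&1+O(\gamma)\\
\beta_{00}&\xi&\gamma^2/4+O(\gamma^3)\\
\beta_{01}&\xi z&\gamma/2+O(\gamma^2)\\
\beta_{02}&z^2-1+O(\gamma)&O(\gamma)\\
\beta_{11}&z^2+O(\gamma)&1+O(\gamma)
\end{array}
\]
In the first case, the integrand of $2c\Lambda$ is $1+O(\gamma)$. That of $2c\Lambda_1$ is, up to $O(\gamma^3)$,
\begin{multline*}
\big(-2\gamma\xi z-2\gamma^2\big)+\big(2\gamma\xi z+6\gamma^2(z^2-1)\big)\\
-\frac{15}4\gamma^2(z^2-1)+\frac94\gamma^2\big(1-(z^2-1)\big)=\frac{\gamma^2}4 .
\end{multline*}
In the second case, the divided integrands of $2c\Lambda$ and $2c\Lambda_1$ are, up to $O(\gamma^3)$,
\[
\Big(1-2+\frac98\Big)\gamma^2=\frac{\gamma^2}8\qquad\text{and}\qquad\Big(-\frac32+4-\frac94\Big)\gamma^2=\frac{\gamma^2}4 .
\]
All four leading terms are positive. So, for $c$ below an absolute constant $c_0$, there is $k>0$ depending only on $c$ such that
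\[
\Lambda\ge kD,\qquad\Lambda_1\ge kD,\qquad\text{where } D=\int(\xi-\xi')^2d\rho .
\]
The square root is Lipschitz on $\{0\}\cup I$, so $\dot\Lambda\ge kD-KD^2$ for some $K=K(c)>0$. Choose $0<v<\min(1,k^2/K)$. If $\Lambda(\rho)=v$, then $0<D\le v/k<k/K$, and $\dot\Lambda(\rho)>0$. $\hfill\square$

\subsection{Small time behaviour}
Let $p<1$. Let $J$ be a solution such that $J_0$ is a projection with $\kappa:=\Phi(1-J_0)>1-p$, and take
\[
c=1-\frac{1-p}\kappa\in\,]0,1[.
\]
By (\ref{bdg}), $\|J_t-J_0\|\le K\sqrt t$ for $t\le1$. So there is $t_0>0$ such that, for $t\le t_0$, the spectrum of $J_t$ lies in $I_0\cup I_1$, where $I_0=[0,1/3]$ and $I_1=[2/3,1]$. The spectral projection on $I_0$ is norm continuous in $t$, whence $\mu_t(I_0)=\kappa$. Proposition \ref{two} applies to functions which are polynomial on $I_0$ and zero on $I_1$.

\begin{lem}\label{mom}
As $t\to0$, $m_n(t):=\int_{I_0}x^n\,\mu_t(dx)=\kappa(\kappa t)^n\big(M_n+O(t)\big)$.
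\end{lem}
{\it Proof}: We know that $m_0=\kappa$. Let $n\ge1$ and $f=x^n{\bf 1}_{I_0}$. Since $f[x,x,y]+f[y,y,x]=f'[x,y]$,
\[
m_n'=np\,m_{n-1}-n(p+q)m_n+\frac12\iint f'[x,y]\,(x+y-2xy)\,\mu_t(dx)\mu_t(dy).
\]
In the last term, $I_0^2$ contributes $n\sum_{k=1}^{n-1}m_k(m_{n-1-k}-m_{n-k})$. On $I_0\times I_1$ the integrand is $-nx^{n-1}(1+O(x))$, and $I_1\times I_0$ contributes equally. As $p-(1-\kappa)=c\kappa$,
\[
m_n'=nc\kappa\,m_{n-1}+n\sum_{k=1}^{n-1}m_km_{n-1-k}+O\Big(m_n+\sum_{k=1}^{n-1}m_km_{n-k}\Big),\qquad m_n(0)=0 .
\]
Assume the lemma for smaller indices. Gronwall's lemma gives $m_n=O(t^n)$, and the claim follows by integration and (\ref{MP}). $\hfill\square$

Suppose now that $J$ is strong. Adjoin a complex free Brownian motion $\tilde W$ free from $\{J_0,W\}$, and use the filtration generated by $J_0,W,\tilde W$. For $r\ge0$, put
\[
W^r_t=\tilde W_{t\wedge r}+W_t-W_{t\wedge r}.
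\]
The map $(J_0,W)\mapsto(J_0,W^r)$ extends to a trace preserving homomorphism $\iota_r$ on $\B=\bigvee_t\B_t$. Then $J^r=\iota_r(J)$ is a solution driven by $W^r$, so $J$ and $J^r$ have the same noise after time $r$. We have $\|W^r_t-W_t\|\le4\sqrt r$, and $\iota_r$ is an $L^2$ isometry. By density of polynomials,
\begin{equation}\label{cont}
\lim_{r\to0}\|\iota_r(b)-b\|_2=0,\qquad b\in\B .
\end{equation}

Let $\nu^r_t$ be the joint spectral measure of $(J_t,J^r_t)$. It is symmetric, because the law of $(J_0,W,W^r)$ is invariant under the exchange of $W$ and $W^r$. For $0<t\le t_0$, let $\rho^r_t$ be the image of $\kappa^{-1}\nu^r_t|_{I_0^2}$ under
\[
(x,x')\longmapsto(\xi,\xi')=\Big(\frac x{\kappa t},\frac{x'}{\kappa t}\Big).
\]

\begin{pro}\label{small}
Let $F,G$ be polynomials.
\begin{enumerate}
\item If $0<r_j\le t_j\to0$, a subsequence of $\rho^{r_j}_{t_j}$ converges to an element of $\mathscr C$ against all continuous functions of polynomial growth.
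\item Uniformly in $0<r\le t\le t_0$,
\[
t\,\frac d{dt}\int F\otimes G\,d\rho^r_t=\mathscr Q_{F,G}(\rho^r_t)+O(\sqrt t).
\]
\item $\int F\otimes G\,d\rho^r_r\to\int F\,d\pi\int G\,d\pi$ as $r\to0$.
\end{enumerate}
\end{pro}
{\it Proof}: (1) Since $\|J_t-J^r_t\|\le2K\sqrt t$, we have $\nu^r_t(I_0\times I_1)=O(t)$ uniformly in $r$. By Lemma \ref{mom}, the marginals of $\rho^r_t$ therefore converge to $\pi$, and each of their moments stays bounded. This gives tightness and uniform integrability.

(2) Put $f_t(x)=F(x/\kappa t){\bf 1}_{I_0}(x)$, and define $g_t$ likewise from $G$. Then
\[
\int F\otimes G\,d\rho^r_t=\kappa^{-1}\int f_t\otimes g_t\,d\nu^r_t .
\]
We differentiate with (\ref{twopt}), noting that $L'_t=L_t$. Write $\eta=y/\kappa t$. By Lemma \ref{mom}, any fixed polynomial in $\xi{\bf 1}_{I_0}(x)$ and $\eta{\bf 1}_{I_0}(y)$ is bounded in $L^2(\mu_t\otimes\mu_t)$. Below, $O^*(\cdot)$ denotes a bound up to such a polynomial factor.

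For $x\in I_0$ and $y\in I_1$,
\[
f_t[x,x,y]=-\frac{f_t'(x)}{y-x}-\frac{f_t(x)}{(y-x)^2},\qquad x+y-2xy=(y-x)+O(x).
\]
Thus, for $x\in I_0$,
\begin{align*}
t(\partial_t+L_t)f_t(x)&=\Big(-\xi+\frac p\kappa-\frac{1-\kappa}\kappa\Big)F'(\xi)+\frac1\kappa\int_{I_0}F[\xi,\xi,\eta](\xi+\eta)\,\mu_t(dy)+O^*(t)\\
&=\mathscr LF(\xi)+O^*(t),
\end{align*}
where the last step uses Lemma \ref{mom}. For $x\in I_1$, we have $f_t[x,x,y]=f_t(y)/(x-y)^2$ if $y\in I_0$ and $f_t[x,x,y]=0$ if $y\in I_1$. So the left side is then $O(t)$. Finally, on $(I_0\cup I_1)^2$,
\[
\sqrt t\,f_t[x,y]\sqrt{x(1-y)}=\kappa^{-1/2}F[\xi,\eta]\sqrt\xi\;{\bf 1}_{I_0^2}(x,y)+O^*(\sqrt t).
\]
Insert these estimates, and the same ones for $g_t$, in (\ref{twopt}). By the Cauchy--Schwarz inequality, the errors contribute $O(\sqrt t)$. This bound involves only $\mu_t$, so it is uniform in $r$.

(3) The operator $J_r$ belongs to the algebra generated by $J_0,W$, and $J^r_r$ to the one generated by $J_0,\tilde W$. By Lemma \ref{amal}, these algebras are free over $\B_0=\mathbb CJ_0+\mathbb C(1-J_0)$. As $\iota_r$ fixes $\B_0$,
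\[
\Phi\big(f_r(J_r)g_r(J^r_r)\big)=\Phi\Big(\Phi\big(f_r(J_r)\,|\,\B_0\big)\,\Phi\big(g_r(J_r)\,|\,\B_0\big)\Big).
\]
By Lemma \ref{mom}, $\Phi(f_r(J_r))\to\kappa\int F\,d\pi$ and
\[
|\Phi(f_r(J_r)J_0)|\le|\Phi(f_r(J_r)J_r)|+K\sqrt r\,\|f_r(J_r)\|_2\longrightarrow0 .
\]
Hence $\Phi(f_r(J_r)|\B_0)\to(\int F\,d\pi)(1-J_0)$. The same holds for $G$, and (3) follows. $\hfill\square$

\subsection{Absence of strong solutions}

\begin{teo}\label{nostrong}
Let $p<1$ and $\mu_0=\kappa\delta_0+(1-\kappa)\delta_1$, where
\begin{equation}\label{kappa}
1-p<\kappa<\frac{1-p}{1-c_0},\qquad\kappa\le\min(1,q).
\end{equation}
Then (\ref{sde}) has a solution with initial law $\mu_0$, unique in law. No such solution is strong, and pathwise uniqueness fails for $\mu_0$.
\end{teo}
{\it Proof}: The law $\mu_0$ is admissible, so Theorem \ref{weak} and Proposition \ref{law} give the first assertion. Suppose that some solution $J$ is strong, and keep the above notation. By (\ref{kappa}), $0<c<c_0$. Let $v$ be given by Lemma \ref{lyap}.

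We claim that there is $t_1\in\,]0,t_0]$ such that, for $0<r\le t\le t_1$,
\begin{equation}\label{barrier}
\Lambda(\rho^r_r)>v,\qquad\text{and}\qquad\Lambda(\rho^r_t)=v\ \Longrightarrow\ \frac d{dt}\Lambda(\rho^r_t)>0 .
\end{equation}
The first property holds because $\Lambda(\rho^r_r)\to1$, by Proposition \ref{small}(3). If the second failed for every $t_1$, there would be $r_j\le t_j\to0$ at which $\Lambda$ equals $v$ and its derivative is nonpositive. Both $\Lambda$ and $\dot\Lambda$ are polynomials in finitely many integrals of continuous functions of polynomial growth. Parts (1) and (2) of Proposition \ref{small} would then give $\rho\in\mathscr C$ with $\Lambda(\rho)=v$ and $\dot\Lambda(\rho)\le0$. This contradicts Lemma \ref{lyap} and proves the claim.

By (\ref{barrier}), the function $t\mapsto\Lambda(\rho^r_t)$ starts above $v$ and cannot reach $v$ for a first time in $[r,t_1]$. Thus
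\[
\Lambda(\rho^r_t)>v,\qquad0<r\le t\le t_1 .
\]
Fix $t$ and let $r\to0$. By (\ref{cont}), applied to continuous functions of $J_t$, we get $\Lambda(\rho^0_t)\ge v$ for all $t\in\,]0,t_1]$. But $\rho^0_t$ is carried by the diagonal. So Lemma \ref{mom} and the orthonormality of the $\varphi_n$ give $\Lambda(\rho^0_t)\to0$ as $t\to0$, a contradiction.

Hence there is no strong solution. By Proposition \ref{yw}, pathwise uniqueness fails. $\hfill\square$

Since $p>0$ and $p+q>1$, we have $1-p<\min(1,q)$. So (\ref{kappa}) can be satisfied whenever $p<1$. The case $q<1$ follows by (\ref{sym}). Combining this with Theorem \ref{strong}, we obtain the result announced in the introduction.

\begin{cor}
For $0<\theta<1$ and $0<\lambda\theta<1$, the following are equivalent:
\begin{enumerate}
\item $\lambda\le1$ and $1/\theta\ge\lambda+1$;
\item pathwise uniqueness holds for (\ref{orig}) for every admissible initial law;
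\item (\ref{orig}) has a strong solution for every admissible initial law.
\end{enumerate}
\end{cor}

\begin{nota}
Both behaviours occur for the original process, started at $J_0=P$ with $\lambda\le1$. It is the unique solution of (\ref{orig}), and is strong, if $1-\theta\ge\lambda\theta$. If $1-\theta<c_0\lambda\theta$, Theorem \ref{nostrong} applies to $P-J$ with $\kappa=1$, and there is no strong solution starting at $P$.
\end{nota}

\section{Conclusion and open questions}
Condition (\ref{range}) entered \cite{Dem} as a sufficient condition for injectivity. It is not needed for the equation to hold, and it is exactly the condition under which the noise determines the process from every initial value. Outside this range, we have not classified the initial laws that admit a strong solution. In particular, our proof does not give the best constant $c_0$, and the case $J_0=P$, $\lambda\le1$, $c_0\le q<1$ remains open. We also do not know the best constant in place of $5/2$ in (\ref{hell}).

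\end{document}
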